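\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\s}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\uh}{\underline h}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title[The Plateau problem for $\s_k=0$]{Solving the Plateau problem with vanishing $k$-th mean curvature for two convex boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $n\ge3$ and $1\le k\le n-1$. Let $K_0,K_1$ be smooth, uniformly convex bodies in two hyperplanes of $\R^{n+1}$, neither body meeting the hyperplane of the other. The hyperplanes need not be parallel. We prove that $\p K_0\cup\p K_1$ bounds a smooth, embedded, strictly stable tube with $\s_k=0$ as soon as some connected weak solution, of any topology and regularity, joins the interiors of $K_0$ and $K_1$. The tube has $n-1$ positive principal curvatures, and it encloses every connected solution with the same boundary. Its support function is the largest $(n-k)$-convex function below the support functions of $K_0$ and $K_1$. For $k=2$ this solves a Plateau problem for hypersurfaces of zero scalar curvature with no symmetry or smallness assumption. For $k=1$ it extends the existence of the stable Meeks--White annulus to every dimension.
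\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We are concerned with the Plateau problem
\begin{equation}\label{eq-main}
\s_k(A)=0\ \text{ on }M,\qquad \p M=\p K_0\cup\p K_1,
\end{equation}
for a connected hypersurface $M$ of $\R^{n+1}$. Here $K_0,K_1$ are convex bodies in two hyperplanes, $A=d\nu$ is the shape operator for a unit normal $\nu$, and $\s_k(A)$ is the $k$-th elementary symmetric function of the principal curvatures. Throughout,
\[n\ge3,\qquad 1\le k\le n-1,\qquad l:=n-k.\]
The solutions are the minimal hypersurfaces when $k=1$, and the hypersurfaces of zero scalar curvature when $k=2$.

We write $\Gamma_j=\{\s_1>0,\dots,\s_j>0\}$ for G{\aa}rding's cone of symmetric matrices. An $n\times n$ symmetric matrix is called \emph{Lorentzian} if it has $n-1$ positive eigenvalues and one negative eigenvalue. The \emph{outer side} of an oriented hypersurface is the open side into which $\nu$ points. The next three definitions describe the data, the weak solutions, and the smooth solutions.

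\begin{definition}\label{def-pair}
For $i=0,1$, let $\ell_i$ be an affine function with unit gradient $e_i$. Let $K_i$ be a convex body in $\Pi_i=\{\ell_i=0\}$ whose relative boundary $\p K_i$ is smooth and has positive principal curvatures. We call $(K_0,K_1)$ an \textbf{\emph{extremal pair}} if $\ell_0>0$ on $K_1$ and $\ell_1>0$ on $K_0$. We denote by $h_i(\nu)=\max_{x\in K_i}\ip x\nu$ the support function of $K_i$.
\end{definition}

\begin{definition}\label{def-bridge}
Let $E_0,E_1$ be disjoint compact convex sets. A \textbf{\emph{bridge}} between them is a compact connected set $Z$ that meets both and has the following property. If a smooth oriented hypersurface passes through $x\in Z\setminus(E_0\cup E_1)$ with $A(x)\in\Gamma_k$, then its outer side contains points of $Z$ arbitrarily close to $x$.
\end{definition}

A compact connected $C^2$ immersed hypersurface with $\s_k=0$ is a bridge if its boundary lies in $E_0\cup E_1$ and meets both sets. No ellipticity is required. When $k=1$, the maximum principle of \cite{SW89} shows that the definition also covers supports of stationary varifolds.

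\begin{definition}\label{def-neck}
A \textbf{\emph{neck}} for an extremal pair is a smooth immersion $X$ of $M=\mathbb S^{n-1}\times[0,1]$ with the following properties. The shape operator is Lorentzian and $\s_k(A)=0$. The component $\p_iM=\mathbb S^{n-1}\times\{i\}$ is mapped diffeomorphically onto $\p K_i$. Along $\p_iM$, the projection of $\nu$ to $\Pi_i$ is a positive multiple of the outer normal of $K_i$.

A neck is \textbf{\emph{strictly stable}} if the first Dirichlet eigenvalue of its Jacobi operator $-\s_k^{ij}\big(\nabla^M_{ij}+(A^2)_{ij}\big)$ is positive.
\end{definition}

Functions on $\Sn$ are identified with their extensions to $\R^{n+1}\setminus\{0\}$ that are homogeneous of degree one. A continuous function is \emph{$l$-convex} if its Hessian lies in $\bar\Gamma_l$ in the viscosity sense. We can now state the main theorem.

\begin{theorem}\label{thm-main}
For an extremal pair $(K_0,K_1)$ the following are equivalent.
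\begin{enumerate}
\item[(a)] There is a bridge between two compact convex subsets of the relative interiors of $K_0$ and $K_1$.
\item[(b)] There is an $l$-convex function $g$ with $g<\min(h_0,h_1)$ on $\Sn$.
\item[(c)] Problem \eqref{eq-main} is solved by a strictly stable neck.
\end{enumerate}
When they hold, the strictly stable neck $M$ is unique and embedded, and its Gauss map is injective. Its interior is
\begin{equation}\label{eq-formula}
\big\{Dh(\nu):\ \nu\in\Sn,\ h(\nu)<\min(h_0(\nu),h_1(\nu))\big\},
\end{equation}
where $h$ is the largest $l$-convex function on $\Sn$ with $h\le\min(h_0,h_1)$. Every bridge between $K_0$ and $K_1$ lies in the compact region bounded by $M\cup K_0\cup K_1$.
\end{theorem}

The case $k=2$ gives

\begin{corollary}\label{cor-main}
Let $(K_0,K_1)$ be an extremal pair in $\R^{n+1}$, $n\ge3$. Suppose that the boundary of some compact connected $C^2$ immersed hypersurface of zero scalar curvature lies in the relative interiors of $K_0$ and $K_1$, and meets both. Then $\p K_0\cup\p K_1$ bounds an embedded hypersurface of zero scalar curvature that is smooth up to the boundary and diffeomorphic to $\mathbb S^{n-1}\times[0,1]$.
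\end{corollary}

\begin{remark}
If \eqref{eq-main} has any connected solution, then Theorem \ref{thm-main} applies to every extremal pair that contains $K_0,K_1$ in its relative interiors. So the only pairs for which solvability is left undecided are those on the threshold between existence and nonexistence. We do not treat this borderline case, nor unstable solutions.
\end{remark}

\subsection{Related work}
For minimal surfaces in $\R^3$ the problem is classical. Shiffman \cite{Sh56} showed that a minimal annulus spanning convex curves in parallel planes has convex sections. Meeks and White \cite{MW91,MW93} treated parallel planes and then extremal pairs. They proved that there is either no connected minimal surface, or one almost stable annulus, or one stable and one unstable annulus. Their arguments rely on the conformality of the Gauss map and on the Douglas problem, which are two-dimensional. In higher dimensions, Schoen \cite{Sc83} proved symmetry theorems. Tkachev \cite{Tk26} recently studied the convex hulls of sections between parallel hyperplanes and bounded the distance between the hyperplanes.

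For $k\ge2$ the equation $\s_k=0$ is variational \cite{Re73}, fully nonlinear and degenerate. Hounie and Leite \cite{HL95} showed that it is elliptic exactly where the rank of $A$ exceeds $k$, and in \cite{HL99} they characterized the rotational scalar-flat hypersurfaces. Stability was studied in \cite{ACE03}. De Lira and Soret \cite{LS08} constructed scalar-flat perturbations of cones with small boundary data, and pointed out that global questions face serious technical difficulties. The smooth existence theorems of \cite{CNS88,GS04} require a positive right-hand side. When it may vanish, the known results give graphs that are Lipschitz \cite{Tr90} or $C^{1,1}$ \cite{JW22,D26}. We are not aware of an earlier theorem that solves a Plateau problem for $\s_k=0$, $2\le k\le n-1$, by a smooth elliptic hypersurface without symmetry or smallness assumptions.

\subsection{Comments on the proof}
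The first difficulty is the degeneracy of the equation. We obtain uniform ellipticity by bounding the second smallest principal curvature from below along a deformation from a rotational solution, and the convexity of the boundary supplies this bound on $\p M$. Xiao \cite{X26} uses such a scheme for $\s_{n-1}(D^2u)=0$ in a punctured convex domain. Earlier nondegeneracy theorems for Hessians with one negative eigenvalue are due to Lewy \cite{Le68} and Gleason--Wolff \cite{GW91}.

We parametrize by the Gauss map, as in the theory of hedgehogs \cite{LLR88}. A Lorentzian solution satisfies both $A\in\p\Gamma_k$ and $A^{-1}\in\p\Gamma_l$. The convexity of $\Gamma_l$ gives a maximum principle for the radii of curvature. The convexity of $\Gamma_k$ gives one for the curvatures, after division by a positive supersolution of the Jacobi equation as in \cite{EH89}.

The second difficulty is at the boundary. The solution is not a graph, and there is no given barrier with the same boundary values. On the sphere, however, \eqref{eq-main} becomes an obstacle problem whose free boundary is $\nu(\p M)$. (Mooney and Savin \cite{MS24} use the Legendre transform of a free boundary problem for another purpose.) The boundary curvature estimate then amounts to a Lipschitz bound for the free boundary. We prove it by a variant of the directional monotonicity argument for obstacle problems \cite{PSU12}.

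The third difficulty is to make use of a weak solution. We show that the mountain pass values of linear functions on a bridge form an $l$-convex function. This one function yields a positive supersolution of the Jacobi equation at every stage of the deformation.

\subsection{Outline}
Section \ref{sec-np} contains the differential inequalities. Section \ref{sec-dual} turns a neck into a solution of the obstacle problem. The deformation is built in Section \ref{sec-def}, and the estimates along it are proved in Section \ref{sec-est}. Section \ref{sec-smooth} gives existence and embeddedness, and Section \ref{sec-solv} proves Theorem \ref{thm-main}. The mountain pass function is studied in Appendix \ref{app}.

\section{Notations and preliminaries}\label{sec-np}
We write $B\cdot B'=\tr(BB')$, and $(b|i)$ for the vector $b$ without its $i$-th entry. The following facts are standard \cite{CNS85,TW99}. The cone $\Gamma_j$ is convex, and it is the component of $\{\s_j>0\}$ that contains the positive definite matrices. Moreover $\Gamma_j+\bar\Gamma_j\subset\Gamma_j$, and $b\in\bar\Gamma_j$ implies $(b|i)\in\bar\Gamma_{j-1}$. For an invertible $n\times n$ matrix,
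\begin{equation}\label{eq-inv}
\s_k(B^{-1})=\s_l(B)/\det B.
\end{equation}

\begin{lemma}\label{lem-alg}
Let $B$ be Lorentzian and $1\le j\le n-1$. If $\s_j(B)>0$, then $B\in\Gamma_j$. If $\s_j(B)=0$, then $B\in\p\Gamma_j$, the matrix $P=D\s_j(B)$ is positive definite, and
\begin{enumerate}
\item[(i)] $P\cdot Q\ge0$ for $Q\in\bar\Gamma_j$, with strict inequality for $Q\in\Gamma_j$;
\item[(ii)] $D^2\s_j(B)[Q,Q]\le0$ whenever $P\cdot Q=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Raising the negative eigenvalue strictly increases $\s_j$ and leads to a positive definite matrix. This shows where $B$ lies in both cases.

Suppose $\s_j(B)=0$, and let $b$ be the vector of eigenvalues. The eigenvalues of $P$ are $\s_{j-1}(b|i)\ge0$. If one of them vanished, then $\s_j(b|i)=0$ too. This is impossible, since a polynomial whose roots are real and nonzero cannot have two consecutive vanishing coefficients. Hence $\p\Gamma_j$ is smooth near $B$ with inner normal $P$, and (i), (ii) express the convexity of the cone.
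\end{proof}

We use $\nabla$ for the connection of $\Sn$ and $D$ for the Euclidean derivative. For a function $\phi$ on the sphere put $W[\phi]=\nabla^2\phi+\phi I$. This is a Codazzi tensor, and $D^2\phi=W[\phi]\oplus0$ on $\Sn$. A hypersurface with invertible $A$ is locally parametrized by its Gauss map. If $h=\ip X\nu$, then
\[X=Dh(\nu),\qquad W:=W[h]=A^{-1}.\]

Suppose that $A$ is Lorentzian and $\s_k(A)=0$. Then $W$ is Lorentzian and $\s_l(W)=0$. Define
\[T=\tr D\s_l(W)=(k+1)\s_{l-1}(W),\quad F=\frac{D\s_l(W)}T,\quad L=F^{ij}\nabla_{ij},\quad J=L+1.\]
Thus $F>0$, $\tr F=1$, $F\cdot W=0$ and $J\phi=F\cdot W[\phi]$. By Lemma \ref{lem-alg},
\begin{equation}\label{eq-J}
Jh=0,\qquad Jg\ge0\ \text{ if }W[g]\in\bar\Gamma_l,\qquad Jg>0\ \text{ if }W[g]\in\Gamma_l.
\end{equation}
The variation of $h$ at fixed $\nu$ is the normal velocity. So by \eqref{eq-inv} the Jacobi operator, which is the linearization of $\s_k(A)$, equals $-T|\det W|^{-1}J$.

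\begin{lemma}\label{lem-diff}
In this situation $LX=0$, and as quadratic forms
\begin{equation}\label{eq-two}
LW\ge W,\qquad JA\ge0.
\end{equation}
If $e$ is a constant vector with tangential part $e^\top$, then $\zeta=W(e^\top,e^\top)$ satisfies
\begin{equation}\label{eq-zeta}
L\zeta\ge\frac{k-1}{k+1}\,\zeta.
\end{equation}
\end{lemma}
\begin{proof}
Differentiating the equation gives $F\cdot\nabla_\eta W=0$ for every $\eta$. In an orthonormal frame $\{v_i\}$ we have $\nabla_{ij}X=\sum_p(\nabla_pW_{ij})v_p-W_{ij}\nu$, so $LX=0$.

On the unit sphere,
\[(\nabla^2_{\xi\xi}W)(\eta,\eta)-(\nabla^2_{\eta\eta}W)(\xi,\xi)=|\xi|^2W(\eta,\eta)-|\eta|^2W(\xi,\xi).\]
Contract with $F$ in $\xi$ and differentiate the equation twice. With $Q=\nabla_\eta W$ we get
\begin{equation}\label{eq-simons}
(LW)(\eta,\eta)=W(\eta,\eta)-T^{-1}D^2\s_l(W)[Q,Q].
\end{equation}
Lemma \ref{lem-alg}(ii) gives $LW\ge W$.

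Next take $\eta=A\xi$. Differentiating $A=W^{-1}$ twice, and using \eqref{eq-simons} and the Codazzi equations, we find
\[T\,(JA)(\xi,\xi)=D^2\s_l(W)[Q,Q]+2D\s_l(W)\cdot(QAQ).\]
Let $A_s=A-sAQA$, so that $A_s^{-1}=W+sQ+s^2QAQ+O(s^3)$. The right-hand side above is the second derivative at $s=0$ of $\s_l(A_s^{-1})=\s_k(A_s)/\det A_s$. This function and its first derivative vanish at $s=0$. Hence $D\s_k(A)\cdot AQA=0$, and
\[T\,(JA)(\xi,\xi)=\frac{D^2\s_k(A)[AQA,AQA]}{\det A}\ge0\]
by Lemma \ref{lem-alg}(ii) and $\det A<0$.

Finally, $\nabla_ie^\top=-\ip e\nu v_i$. The terms of $L\zeta$ that contain $F\cdot\nabla W$ or $F\cdot W$ vanish, and what remains is
\[L\zeta=(LW)(e^\top,e^\top)-2\ip{FWe^\top}{e^\top}.\]
If $r$ is the vector of eigenvalues of $W$, then, with $\s_{-1}=0$,
\[r_i\s_{l-1}(r|i)=r_i\s_{l-1}(r)-r_i^2\s_{l-2}(r|i)\le r_i\s_{l-1}(r).\]
So $FW\le W/(k+1)$, and \eqref{eq-zeta} follows.
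\end{proof}

For a homogeneous function $\phi$ and a point $x$, consider the open cone
\[N_x(\phi)=\{\nu:\ \phi(\nu)<\ip x\nu\}.\]
Suppose that $\phi$ is smooth near $\nu_0\in\Sn$ and that $W[\phi](\nu_0)$ is Lorentzian. Then $D\phi$ parametrizes a hypersurface $S$ through $x_0=D\phi(\nu_0)$ with normal $\nu$. Let $v$ be a unit eigenvector for the negative eigenvalue. Fix a small $s_0>0$ and put
\[\nu_0^\pm=\nu_0\pm s_0v\in N_{x_0}(\phi).\]

\begin{lemma}\label{lem-saddle}
If $x$ is close to $x_0$ and lies on the outer side of $S$, then $\nu_0^+$ and $\nu_0^-$ can be joined by a path in $N_x(\phi)$.
\end{lemma}
\begin{proof}
Write $x=D\phi(\mu)+d\mu$, with $d>0$ and $\mu\in\Sn$ close to $\nu_0$. Near $\nu_0$ the function $\phi$ is concave in the direction $v$. So for $|s|\le s_0$,
\[\phi(\mu+sv)\le\ip{D\phi(\mu)}{\mu+sv}<\ip x{\mu+sv}.\]
The ends of this segment lie in fixed small balls about $\nu_0^\pm$, and these balls are contained in $N_x(\phi)$.
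\end{proof}

By \cite[Section 2]{TW99}, a continuous function $g$ is $l$-convex if and only if $a^{ij}D_{ij}g\ge0$ as a distribution for every constant matrix $a$ in the dual cone of $\Gamma_l$. Thus $l$-convexity is preserved by sums, averages, rigid motions, and continuous suprema. It holds for convex functions, and for $C^{1,1}$ functions with Hessian in $\bar\Gamma_l$ almost everywhere. Averaging over rotations near the identity shows that an $l$-convex function on the sphere is a uniform limit of smooth ones.

\section{The dual problem}\label{sec-dual}
Let $(K_0,K_1)$ be an extremal pair. We write $H$ for the convex hull of $K_0\cup K_1$, and $\Omega=\{\ell_0>0,\ \ell_1>0\}$. The function $h_i$ is smooth away from $\pm e_i$. There $W_i:=W[h_i]$ is nonnegative with kernel $\R e_i^\top$, and its other eigenvalues are the radii of curvature of $\p K_i$ divided by $|e_i^\top|$. Extremality gives
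\begin{equation}\label{eq-poles}
h_i(e_i)<h_{1-i}(e_i),\qquad h_i(-e_i)>h_{1-i}(-e_i).
\end{equation}

\subsection{The Gauss image of a neck}
Let $M$ be a neck, equipped with the metric pulled back from $\Sn$. Since $A$ is indefinite, no nonconstant affine function has an interior local extremum on $M$. Hence $X(M)\subset H$, and $X$ maps the interior of $M$ into $\Omega$.

On $\p_iM$ we have $X=Dh_i(\nu)$, so $h_i-h$ vanishes there together with its gradient. If $m$ is the inner unit conormal, it follows that
\begin{equation}\label{eq-bdry}
W=W_i-\lambda\,m\otimes m,\qquad
\det W=-\lambda\,\s_{n-1}(W_i)\,\frac{\ip m{e_i}^2}{|e_i^\top|^2}\qquad\text{on }\p_iM
\end{equation}
for some function $\lambda$. As $\det W<0$, we have $\lambda>0$ and $\ip m{e_i}\ne0$. Moreover
\begin{equation}\label{eq-conormal}
0\le\nabla_m\ell_i(X)=W(m,e_i^\top)=-\lambda\ip m{e_i}.
\end{equation}
So $e_i^\top$ points strictly out of $M$ along $\p_iM$.

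\begin{lemma}\label{lem-gauss}
The Gauss map is a diffeomorphism of $M$ onto $\Sn\setminus(U_0\cup U_1)$, where $U_i$ is a smooth domain that is star-shaped about $e_i$, and $\bar U_0\cap\bar U_1=\emptyset$. Extend $h$ by $h_i$ on $U_i$. Then $h$ is $l$-convex, $h_i-h$ is nonincreasing in the direction $e_i$, and $h\le\min(h_0,h_1)$. The last inequality is strict exactly on the interior of $M$.
\end{lemma}
\begin{proof}
The Gauss map of $\p K_i$ in $\Pi_i$ is a diffeomorphism. So $\nu$ embeds $\p_iM$ as a radial graph in polar coordinates about $e_i$. This graph bounds a domain $U_i\ni e_i$ with $-e_i\notin\bar U_i$. The field $e_i^\top$ points into $U_i$ and out of $M$. Gluing $\bar U_0$ and $\bar U_1$ to $M$ therefore extends $\nu$ to a local homeomorphism from a closed connected manifold to $\Sn$. Such a map is a homeomorphism.

The extended function $h$ is Lipschitz. It is convex near $e_0,e_1$, and elsewhere it is locally $C^{1,1}$ with Hessian in $\bar\Gamma_l$. Hence it is $l$-convex. Since $Dh\in H$,
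\[D_{e_i}(h_i-h)=-\ell_i(Dh)\le0\]
almost everywhere, with strict inequality on the interior of $M$. Every line in the direction $e_i$ eventually enters the cone over $U_i$, where $h_i-h=0$. The remaining assertions follow.
\end{proof}

From now on we regard $M$ as a closed domain in $\Sn$, and $h$ as a function on all of $\Sn$.

\subsection{The obstacle problem}
A neck is strictly stable if and only if there is a smooth function $\psi$ with $\psi>0$ and $J\psi<0$ on $M$. In that case $J$ satisfies the maximum principle on every open subset $G$ of the interior of $M$:
\begin{equation}\label{eq-mp}
J\phi\ge0\ \text{ in }G,\quad \phi\le0\ \text{ on }\p G\qquad\Longrightarrow\qquad\phi\le0\ \text{ in }G.
\end{equation}
Indeed, $\phi/\psi$ cannot have a positive interior maximum.

\begin{lemma}\label{lem-largest}
If $M$ is a strictly stable neck, then $h$ is the largest $l$-convex function on $\Sn$ below $\min(h_0,h_1)$. In particular, there is at most one strictly stable neck, and its interior is given by \eqref{eq-formula}.
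\end{lemma}
\begin{proof}
Let $g\le\min(h_0,h_1)$ be $l$-convex, and let $g_j\to g$ be smooth and $l$-convex. Given $\eta>0$, apply \eqref{eq-J} and \eqref{eq-mp} to $g_j-h-\eta\psi$ for large $j$. In the limit we get $g\le h$ on $M$. On $U_i$ we have $g\le h_i=h$. Now use Lemma \ref{lem-gauss}.
\end{proof}

\section{Deformation process}\label{sec-def}
In Sections \ref{sec-def}--\ref{sec-smooth} we assume condition (b) of Theorem \ref{thm-main}. Smoothing $g$ and adding a small positive constant, we obtain $\uh\in C^\infty(\Sn)$ and $\e>0$ with
\begin{equation}\label{eq-sub}
W[\uh]\in\Gamma_l,\qquad \uh+2\e\le\min(h_0,h_1)\quad\text{on }\Sn.
\end{equation}
We say that a neck \emph{lies above} $\uh$ if $\psi:=h-\uh>0$ on $M$. Such a neck is strictly stable, because $J\psi<0$ by \eqref{eq-J}.

\begin{lemma}\label{lem-path}
There is a continuous, piecewise smooth family of extremal pairs $(K_0^t,K_1^t)$, $t\in[0,2]$, ending at $(K_0,K_1)$, such that \eqref{eq-sub} holds for every $t$ with the same $\uh$ and $\e$. At $t=0$ there is an embedded rotational neck that lies above $\uh$ and contains the equator $\Sn\cap e_0^\perp$ in its interior.
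\end{lemma}
\begin{proof}
The function $\ell_0+\ell_1$ is positive on $H$. Hence there is a projective transformation, regular near $H$, that makes $\Pi_0$ and $\Pi_1$ parallel. In the parallel position the sections of $H$ are Minkowski combinations of its two ends. It follows that the lateral boundary of $H$ is a smooth hypersurface, ruled by segments from $\p K_0$ to $\p K_1$. Its second fundamental form is nonnegative and degenerates only along the rulings. These properties are projectively invariant.

Fix $0<d<\min_{K_1}\ell_0$. For $t\in[1,2]$ put
\[K_0^t=K_0,\qquad K_1^t=H\cap\{(2-t)(d-\ell_0)+(t-1)\ell_1=0\}.\]
The affine function in braces is positive on $K_0$ and nonpositive on $K_1$. So its zero set meets each ruling once and transversally, and we obtain a smooth family of extremal pairs. Every segment from $K_0$ to $K_1$ meets $K_1^t$. Thus the support function of $K_1^t$ is at least $\min(h_0,h_1)$, and \eqref{eq-sub} is preserved. At $t=1$ the hyperplanes are $\{\ell_0=0\}$ and $\{\ell_0=d\}$.

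A hypersurface of revolution with profile $\rho$ has $\s_k=0$, and is Lorentzian, if
\[\rho\rho''=\frac{n-k}{k}(1+\rho'^2).\]
Take the even local solution with $\rho(0)=1$ and dilate it by a large factor $R$. Place its axis along $e_0$ and its center at a fixed point of $\{\ell_0=d/2\}$. The part between the two hyperplanes is a neck for two balls $B_i\supset K_i^1$, and $h=R+O(1)$ on it. So it lies above $\uh$. For $t\in[0,1]$ put $K_i^t=(1-t)B_i+tK_i^1$. These bodies contain $K_i^1$, so \eqref{eq-sub} holds for them as well.
\end{proof}

\section{A priori estimates}\label{sec-est}
In this section $M$ is a neck for $(K_0^t,K_1^t)$ that lies above $\uh$. We drop the index $t$. The positive constants $c,C$ depend on $\uh$, $\e$ and the family in Lemma \ref{lem-path}, but not on $t$ or $M$.

The two boundary components play the same role, so we argue at $\p_0M$. Move the origin to a point of $K_0$; this changes $h,h_i,\uh$ by one linear function. Write $\nu=(y,\tau)$ with $\tau=\ip\nu{e_0}$, and put
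\[f=\ell_0(Dh)=\p_\tau h\ge0,\qquad w=h_0-h\ge0.\]
Note that $h_0$ depends only on $y$.

\subsection{$C^0$-estimates}
\begin{lemma}\label{lem-c0}
We have $|X|\le C$ on $M$ and $2\e\le\psi\le C$ on $\Sn$.
\end{lemma}
\begin{proof}
The upper bounds follow from $X(M)\subset H$. By \eqref{eq-sub}, $\psi\ge2\e$ on $\bar U_0\cup\bar U_1$. Since $L\psi=J\psi-\psi<0$ on $M$, the function $\psi$ has no interior minimum there.
\end{proof}

\subsection{$C^1$-estimates}
The next lemma keeps the neck uniformly transversal to the two hyperplanes.

\begin{lemma}\label{lem-c1}
The distance from $e_0$ to $M$ is at least $c$. Moreover, there is a uniform $\delta_0>0$ such that $|y|\ge c$ on $M\cap\{f\le\delta_0\}$.
\end{lemma}
\begin{proof}
Let $\chi(y)=\max_\tau\uh(y,\tau)$. We have $\uh(y,\tau)\le h_0(y)-2\e|\tau|$ and $\uh(y,0)\ge-C|y|$. So the maximum is attained with $|\tau|\le\Lambda|y|$, for a uniform $\Lambda$. By \eqref{eq-poles} we may enlarge $\Lambda$ so that $h_0<h_1$ on the cone $V=\{\tau\ge\Lambda|y|\}\setminus\{0\}$. Then $V$ does not meet $\p_1M$. Lemma \ref{lem-c0} and the monotonicity of $h$ in $\tau$ give
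\begin{equation}\label{eq-chi}
\chi+2\e|y|\le h\le h_0\quad\text{on }V.
\end{equation}

As a supremum of translates of $\uh$, the function $\chi$ is uniformly Lipschitz and $l$-convex on $\{y\ne0\}$. Average it over rotations of $y$ to get a smooth $l$-convex function $\tilde\chi(y)$ with $|\tilde\chi-\chi|\le\e|y|/2$. Put
\[\chi_1=\tilde\chi+\e|y|,\qquad p=h_0-\chi_1\ge\e|y|/2,\qquad z_1=\frac{\e}{2\Lambda}.\]
Let $\gamma>0$ be small. Because $\int_0dz/z$ diverges, there are $z_0\in(0,z_1)$ and a smooth convex function $\Theta$ with
\[\Theta=0\ \text{ on }[0,z_0],\qquad\Theta'=1\ \text{ on }[z_1,\infty),\qquad z\Theta''(z)\le\gamma.\]
Consider the homogeneous function $g=h_0-\tau\,\Theta(p/\tau)$ on $V\cap\{y\neq0\}$. With $q=(D_yp,-p/\tau)$,
\[D^2g=(1-\Theta')D^2h_0+\Theta'D^2\chi_1-\frac{\Theta''}\tau\,q\otimes q.\]
Here $|q|\le C$ and $\Theta''/\tau\le\gamma/p\le C\gamma/|y|$. The matrix $\pi=|y|D^2|y|$ is an orthogonal projection of rank $n-1\ge l$, so $\pi\in\Gamma_l$. Both $|y|D^2h_0$ and $|y|D^2\chi_1$ belong to $c\pi+\bar\Gamma_l$. Therefore
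\[|y|D^2g\in(c\pi-C\gamma I)+\bar\Gamma_l\subset\Gamma_l\]
for a uniform choice of $\gamma$.

On $\p_0M\cap V$ we have $g\le h_0=h$. Since $\Theta(z)\ge z-z_1$, on $\{\tau=\Lambda|y|\}$ we have
\[g\le\chi_1+z_1\Lambda|y|\le\chi+2\e|y|\le h\]
by \eqref{eq-chi}. Now \eqref{eq-J} and \eqref{eq-mp} give $g\le h$ on $M\cap V$. But $g=h_0$ where $p\le z_0\tau$, and $h<h_0$ in the interior of $M$. As $p\le C|y|$, the domain $M$ misses a uniform neighborhood of $e_0$.

Finally, the inequality $\ip X\nu\le h_1(\nu)$ gives $f\ge\min_{K_1}\ell_0-C|\nu+e_0|$. So the points where $f$ is small also stay away from $-e_0$.
\end{proof}

\subsection{$C^2$-estimates}
\subsubsection{Lower bound for the curvatures}
\begin{lemma}\label{lem-radii}
We have $|W|\le C$ on $M$.
\end{lemma}
\begin{proof}
By \eqref{eq-bdry} and Lemma \ref{lem-c1}, $W\le W_i\le CI$ on $\p_iM$. Since $LW\ge W$, the largest eigenvalue of $W$ has no positive interior maximum. So $W\le CI$ on $M$. The lower bound follows from $\tr W\ge0$.
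\end{proof}

\subsubsection{Upper bound on $\p M$}
\begin{lemma}\label{lem-bdry}
We have $|A|\le C$ on $\p M$.
\end{lemma}
\begin{proof}
\textbf{Step 1.} Let $\zeta=W(e_0^\top,e_0^\top)=\p_\tau^2h$ on $M$. We claim that $\zeta\le Cf$. On $\p_0M$ we have $\zeta\le0=f$ by \eqref{eq-bdry}. On $\p_1M$ the claim follows from $f\ge c$ and Lemma \ref{lem-radii}. On the set $\{\zeta>Cf\}$ we have $\zeta>0$, so $L(\zeta-Cf)\ge0$ by Lemma \ref{lem-diff}. The maximum principle shows that this set is empty.

\textbf{Step 2.} We claim that $w\le Cf$ on $M\cap\{f\le\delta\}$, for a small uniform $\delta\le\delta_0$. Take $\nu$ in this set. Follow the ray $\nu+se_0$ up to the first $s_1\ge0$ at which its direction lies in $\p M$. By Lemma \ref{lem-c1}, $s_1\le C$ and $|\nu+se_0|\ge|y|\ge c$. By Step 1 and homogeneity,
\[\frac d{ds}f(\nu+se_0)\le Cf(\nu+se_0)\qquad\text{for }0\le s\le s_1.\]
Hence $f\le Cf(\nu)\le C\delta$ along the ray. If $\delta$ is small, the ray must therefore end on $\p_0M$, where $w=0$. Since $\p_\tau w=-f$, the claim follows.

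\textbf{Step 3.} Let $G=M\cap\{f\le\delta\}$. By Lemma \ref{lem-c1}, the derivatives of $h_0$ are uniformly bounded on $G$. The nonnegative matrix $W_0$ has $n-1\ge l$ eigenvalues bounded below. Hence
\begin{equation}\label{eq-beta}
W_0-\beta I\in\Gamma_l
\end{equation}
for a uniform $\beta>0$. After decreasing $\delta$, Step 2 gives
\[Lw=F\cdot W_0-w\ge\beta-C\delta\ge\beta/2\quad\text{on }G.\]

For a constant unit vector $\xi$, let $\phi=\ip\xi{Dh_0-X}$. Since $LX=0$ and $\tr F=1$, we have $|L\phi|\le C$. So $L(\phi+C_1w)\ge0$ on $G$ for a uniform $C_1$. The function $\phi+C_1w$ is bounded and vanishes on $\p_0M$. Comparing it with the solution $f$ of $Lf=0$, we obtain
\[\phi\le\phi+C_1w\le C_2f\quad\text{on }G.\]

At a point of $\p_0M$ choose $\xi=m$ and differentiate this inequality in the direction $m$. By \eqref{eq-bdry} and \eqref{eq-conormal} we get $\lambda\le C_2\lambda|\ip m{e_0}|$, that is, $|\ip m{e_0}|\ge1/C_2$. Also $\lambda\ge\beta$, by \eqref{eq-beta} and $W\notin\Gamma_l$. So \eqref{eq-bdry} gives $|\det W|\ge c$ on $\p_0M$. Together with Lemma \ref{lem-radii}, this bounds $A=W^{-1}$.
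\end{proof}

\subsubsection{Global upper bound}
\begin{lemma}\label{lem-global}
We have $|A|\le C$ on $M$.
\end{lemma}
\begin{proof}
Let $b>0$ be the least number with $A\le b\psi I$ on $M$. By \eqref{eq-two} and $J\psi<0$, the form $J(A-b\psi I)$ is positive definite. Hence $A-b\psi I$ cannot have a null vector at an interior point. Lemmas \ref{lem-c0} and \ref{lem-bdry} now give $b\le C$ and $A\le CI$. The lower bound follows from $\tr A\ge0$.
\end{proof}

\subsection{Conclusion on the estimates}
\begin{proposition}\label{prop-compact}
The necks for the pairs $(K_0^t,K_1^t)$, $t\in[0,2]$, that lie above $\uh$ form a compact set in the smooth topology, up to reparametrization.
\end{proposition}
\begin{proof}
By Lemmas \ref{lem-radii} and \ref{lem-global}, $A$ stays in a compact set of Lorentzian matrices in $\p\Gamma_k$. The function $\Phi(A)=\max\{s:A-sI\in\bar\Gamma_k\}$ is concave. By Lemma \ref{lem-alg}, it is smooth and uniformly elliptic near this compact set.

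Since $|A|\le C$, the neck is locally the graph of a function $u$ with uniform $C^2$ bounds. The domain of $u$ is a ball of uniform radius in a tangent plane, or the part of such a ball on one side of the projection of $\p K_i$. In the second case the boundary and the Dirichlet data have uniform bounds of every order. The shape operator of a graph is linear in $D^2u$. So $\Phi(A)=0$ is an equation for $u$ that is concave in $D^2u$ and uniformly elliptic along the solution. For such equations the interior and boundary estimates of Evans and Krylov bound the $C^{2,\alpha}$ norm in terms of the $C^2$ norm and the data (\cite{Kr83}, \cite[Chapter 17]{GT}). Schauder theory then bounds all derivatives.

The Gauss map is uniformly nondegenerate. Hence $h|_M$ and the radial functions of $\p U_i$ are bounded in every $C^j$. The domains $U_0,U_1$ stay a uniform distance apart, because $|dX|=|W|\le C$. The Arzel\`a--Ascoli theorem gives convergent subsequences. By Lemmas \ref{lem-c0}--\ref{lem-global}, each limit is a neck that lies above $\uh$.
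\end{proof}

\section{Smooth embedded solution to \eqref{eq-main}}\label{sec-smooth}
When $k\ge2$, the usual maximum principle does not prevent two sheets with opposite normals from touching. We therefore carry a stronger property than embeddedness along the deformation.

Let $M$ be a strictly stable neck. For $x\in\Omega$ write $N_x=N_x(h)$ and $h_x=h-\ip x\cdot$. Both $e_0$ and $e_1$ belong to $N_x$. So $h_x$ is $C^1$ near its zero set in $\Sn$, and its critical zeros are exactly the interior points $\nu$ of $M$ with $X(\nu)=x$.

\begin{lemma}\label{lem-two}
Every component of $N_x$ contains $e_0$ or $e_1$.
\end{lemma}
\begin{proof}
The convex cone $N_x(h_i)$ lies in $N_x$, and it contains $e_i$ and $N_x\cap\bar U_i$. So any other component lies in the interior of $M$. On it, $-h_x$ is a positive solution of $J\phi=0$ with zero boundary values. This contradicts \eqref{eq-mp}.
\end{proof}

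We call an interior point $\nu$ of $M$ \emph{separating} if the points $\nu^\pm$, defined before Lemma \ref{lem-saddle}, lie in different components of $N_{X(\nu)}$. We call the neck separating if all its interior points are.

\begin{lemma}\label{lem-sep}
Among strictly stable necks, the following hold.
\begin{enumerate}
\item[(i)] A separating neck is embedded.
\item[(ii)] An embedded neck with one separating point is separating.
\item[(iii)] Being separating is an open and closed property under smooth convergence of the necks and their boundaries.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose $X(\nu)=X(\mu)=x$ with $\nu\ne\mu$. Both points are interior. By Lemma \ref{lem-two}, after relabeling there are paths in $N_x$ from $\nu^+$ to $\mu^+$ and from $\nu^-$ to $\mu^-$.

There are points $\nu'$ arbitrarily close to $\nu$ such that $x'=X(\nu')$ lies on the outer side of the sheet through $\mu$. This is clear if $\mu\ne-\nu$, since the sheets are then transversal. If $\mu=-\nu$, move in a common tangent direction on which both second fundamental forms are positive. Such a direction exists because $2(n-1)>n$.

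For $\nu'$ close to $\nu$ the two paths remain in $N_{x'}$, and Lemma \ref{lem-saddle} joins $\mu^+$ to $\mu^-$ in $N_{x'}$. So $\nu'$ is not separating, a contradiction.

(ii), (iii) Let $M_j\to M$ smoothly and let $\nu_j\to\nu$, an interior point of $M$. A path joining $\nu^\pm$ in $N_{X(\nu)}$ persists under small perturbations. So $\nu$ is separating if all $\nu_j$ are.

Conversely, suppose that $M$ is embedded and $\nu$ is separating. Then $\nu$ is the only critical zero of $h_{X(\nu)}$, and it is nondegenerate. The corresponding functions for $(M_j,\nu_j)$ have critical zeros at $\nu_j$. They converge uniformly, in $C^1$ near the zero set, and smoothly near $\nu$. By the Morse lemma and the implicit function theorem, for large $j$ their negative sets are images of $N_{X(\nu)}$ under homeomorphisms close to the identity. Hence $\nu_j$ is separating.

Taking $M_j=M$ and using that the interior of $M$ is connected, we obtain (ii). Then (iii) follows from (i), (ii) and the two preceding paragraphs.
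\end{proof}

\begin{theorem}\label{thm-existence}
If condition \textup{(b)} holds, then $(K_0,K_1)$ has a strictly stable, separating neck.
\end{theorem}
\begin{proof}
Let $\mathcal T$ be the set of $t\in[0,2]$ for which $(K_0^t,K_1^t)$ has a separating neck that lies above $\uh$.

Consider the rotational neck of Lemma \ref{lem-path} and a point $\nu$ of the equator. Then $h_{X(\nu)}\ge0$ on the equator, which separates $\nu^+$ from $\nu^-$. By Lemma \ref{lem-sep}(ii), $0\in\mathcal T$. By Proposition \ref{prop-compact} and Lemma \ref{lem-sep}(iii), $\mathcal T$ is closed.

Let $t_0\in\mathcal T$, with neck $X$ and normal $\nu$. For $t$ near $t_0$, deform $X$ to immersions $X^t$ with boundary $\p K_0^t\cup\p K_1^t$. We look for a solution of the form $X^t+\phi\nu$, with $\phi\in C^{2,\alpha}(M)$ vanishing on $\p M$. The linearization at $(t_0,0)$ is the Jacobi operator, which is invertible by strict stability. The implicit function theorem and Schauder theory give smooth solutions that tend to $X$ smoothly as $t\to t_0$. The remaining conditions in Definition \ref{def-neck} are open, and so are lying above $\uh$ and being separating. Hence $\mathcal T$ is open, and $2\in\mathcal T$.
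\end{proof}

\section{Solvability of the Plateau problem}\label{sec-solv}
\begin{proof}[Proof of Theorem \ref{thm-main}]
\textbf{Step 1.} We prove that (a) implies (b). Let $Z$ be a bridge between compact convex sets $E_i$ in the relative interiors of $K_i$. Proposition \ref{prop-bridge} gives an $l$-convex function $g$ below the support functions of $E_0$ and $E_1$. So $g\le h_i$, with strict inequality away from $\pm e_i$. By \eqref{eq-poles}, $g<\min(h_0,h_1)$ away from $e_0$ and $e_1$. Choose $x_*\in\Omega$. Then $g(e_i)\le h_i(e_i)<\ip{x_*}{e_i}$. Hence $g+\eta(g-\ip{x_*}\cdot)$ satisfies (b) for small $\eta>0$.

\textbf{Step 2.} By Theorem \ref{thm-existence}, (b) implies (c). Suppose (c) holds. The implicit function theorem gives a neck for the pair obtained by slightly shrinking each $K_i$ about a relative interior point. This neck is a bridge, so (a) holds.

\textbf{Step 3.} Uniqueness, formula \eqref{eq-formula} and the injectivity of the Gauss map follow from Lemmas \ref{lem-gauss} and \ref{lem-largest}. The neck is separating by Theorem \ref{thm-existence}, and so it is embedded by Lemma \ref{lem-sep}.

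\textbf{Step 4.} The interior of $X(M)$ is a connected hypersurface that is closed in the convex set $\Omega$. So it divides $\Omega$ into two components. By the boundary condition in Definition \ref{def-neck}, the component on the inner side is the region bounded by $X(M)\cup K_0\cup K_1$. Let $\Omega_+$ be the other one.

For $x\in\Omega_+$, zero is a regular value of $h_x$, so the number of components of $N_x$ is constant on $\Omega_+$. For $x$ close to the neck this number is one. Indeed, the two components at a separating point contain $e_0$ and $e_1$, and Lemma \ref{lem-saddle} joins them; now apply Lemma \ref{lem-two}.

Let $Z$ be a bridge between $K_0$ and $K_1$, and let $g$ and $\iota$ be as in Appendix \ref{app}. By Lemma \ref{lem-index}, $Z\subset H\subset\Omega\cup K_0\cup K_1$. By Proposition \ref{prop-bridge} and Lemma \ref{lem-largest}, $g\le h$. So for $x\in Z\cap\Omega$ the index $\iota(\cdot,x)$ is defined and locally constant on $N_x$. The set $\{\ell_i\ge\ell_i(x)\}$ misses $K_i$, which gives $\iota(e_0,x)=1$ and $\iota(e_1,x)=0$. Thus $N_x$ is disconnected, and $x\notin\Omega_+$.
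\end{proof}

Corollary \ref{cor-main} is the case $k=2$, with $E_i$ the convex hull of the part of the given boundary that lies in $K_i$.

\appendix
\section{The mountain pass function of a bridge}\label{app}
Let $Z$ be a bridge between $E_0$ and $E_1$. Adding $E_0\cup E_1$ to $Z$ gives a bridge again, so we assume $E_0\cup E_1\subset Z$. Define
\[g(\nu)=\max_Y\ \min_{x\in Y}\ \ip x\nu,\]
where $Y$ runs over the compact connected subsets of $Z$ that meet both $E_0$ and $E_1$. The maximum is attained, because this family is compact in the Hausdorff metric. The function $g$ is Lipschitz and homogeneous, and it lies below the support functions of $E_0$ and $E_1$.

For $x\in Z$ and $\nu\ne0$, let $Q(\nu,x)$ be the component containing $x$ of the set
\[Z(\nu,x)=\{z\in Z:\ \ip z\nu\ge\ip x\nu\}.\]

\begin{lemma}\label{lem-index}
The set $Q(\nu,x)$ meets $E_0\cup E_1$. In particular, $Z$ lies in the convex hull of $E_0\cup E_1$. If $\ip x\nu>g(\nu)$, then $Q(\nu,x)$ meets exactly one $E_i$, and the index $i=:\iota(\nu,x)$ is locally constant in $(\nu,x)$.
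\end{lemma}
\begin{proof}
Suppose that $Q(\nu,x)$ misses $E_0\cup E_1$. Since $Z(\nu,x)$ is compact, it has a relatively open and closed subset $Q'\supset Q(\nu,x)$ that also misses $E_0\cup E_1$. Let $G$ be a compact neighborhood of $Q'$ in $\R^{n+1}$ that is disjoint from $E_0\cup E_1$ and from $Z(\nu,x)\setminus Q'$. Then $\ip z\nu<\ip x\nu$ on $Z\cap\p G$. So for small $\eta>0$ the function $\ip z\nu+\eta|z|^2$ attains its maximum over $Z\cap G$ in the interior of $G$. Its level sphere through that point violates Definition \ref{def-bridge}.

If $\ip x\nu>g(\nu)$, then $Q(\nu,x)$ cannot meet both sets, by the definition of $g$. If $(\nu_j,x_j)\to(\nu,x)$, every Hausdorff limit of the sets $Q(\nu_j,x_j)$ is contained in $Q(\nu,x)$. So both level sets of $\iota$ are relatively closed, and $\iota$ is locally constant.
\end{proof}

\begin{proposition}\label{prop-bridge}
The function $g$ is $l$-convex.
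\end{proposition}
\begin{proof}
\textbf{Step 1.} Suppose that a smooth function $\Psi$ touches $g$ from above at $\nu_0\in\Sn$, with $D^2\Psi(\nu_0)\notin\bar\Gamma_l$. Add a small positive multiple of $|\nu-\nu_0|^2$ to $\Psi$. Then $\phi(\nu)=\min_s\Psi(s\nu)/s$, with $s$ near $1$, is smooth for $\nu\in\Sn$ near $\nu_0$. Its homogeneous extension satisfies $g\le\phi\le\Psi$ near $\nu_0$. Hence $B=W[\phi](\nu_0)\notin\bar\Gamma_l$.

Adding a small positive multiple of $|\nu|-\ip\nu{\nu_0}$, we may assume that $B$ is invertible. After a translation of $Z$, we may assume $D\phi(\nu_0)=0$, so that $\phi(\nu_0)=g(\nu_0)=0$. For $x\in Z$, the index $\iota(\cdot,x)$ is defined on $N_x=N_x(\phi)$.

\textbf{Step 2.} Let $Y$ attain the maximum in $g(\nu_0)$, so that $\ip x{\nu_0}\ge0$ on $Y$. For $x\in Y\setminus\{0\}$, the point $\nu_0$ is either an interior point or a smooth boundary point of $N_x$. So $\iota(\cdot,x)$ is constant on the part of $N_x$ near $\nu_0$. Call this constant $\iota(x)$. It equals $i$ if $x\in E_i$.

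Fix $x\in Y\setminus\{0\}$. Since $\phi(\nu_0+sx)=O(s^2)$, there is $s_1>0$ such that the segment $\{\nu_0+sx:0<s\le s_1\}$ lies in $N_{x'}$ for every $x'\in Y$ near $x$. Then $\iota(x')=\iota(\nu_0+s_1x,x')$. So $\iota$ is locally constant on $Y\setminus\{0\}$. As $Y$ is connected and meets both $E_i$, we must have $0\in Y$.

\textbf{Step 3.} Let $v$ be a unit eigenvector of $B$ with a negative eigenvalue. Choose $s_0>0$ small, so that $\phi(\nu_0+sv)<0$ for $0<|s|\le s_0$, and put $\nu_0^\pm=\nu_0\pm s_0v$. For each $x\in Y$, one of the two segments $\{\nu_0\pm sv:0<s\le s_0\}$ lies in $N_x$, according to the sign of $\ip xv$. Hence, for $x\in Y\setminus\{0\}$ near $0$,
\[\iota(x)\in\{\iota(\nu_0^+,0),\ \iota(\nu_0^-,0)\}.\]
If these two values were equal, $\iota$ would extend to a locally constant function on $Y$ that equals $i$ on $Y\cap E_i$. This is impossible, so
\begin{equation}\label{eq-differ}
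\iota(\nu_0^+,0)\ne\iota(\nu_0^-,0).
\end{equation}

\textbf{Step 4.} By \eqref{eq-differ}, $0\notin E_0\cup E_1$, and $\nu_0^\pm$ lie in different components of $N_0$. If $B$ had two negative eigenvalues, the cone $\{\xi:B(\xi,\xi)<0\}$ would be connected, and $\nu_0^\pm$ could be joined in $N_0$. So $B$ is Lorentzian. By Lemma \ref{lem-alg}, $\s_l(B)<0$. Then \eqref{eq-inv} gives $\s_k(B^{-1})>0$, and so $B^{-1}\in\Gamma_k$.

Thus $D\phi$ parametrizes a hypersurface through $0$ whose shape operator at $0$ lies in $\Gamma_k$. By Definition \ref{def-bridge}, its outer side contains points $x\in Z$ arbitrarily close to $0$. For these points Lemma \ref{lem-saddle} gives $\iota(\nu_0^+,x)=\iota(\nu_0^-,x)$. Since $\iota$ is locally constant, this contradicts \eqref{eq-differ}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACE03} H. Alencar, M. do Carmo and M. F. Elbert, \emph{Stability of hypersurfaces with vanishing $r$-mean curvatures in Euclidean spaces}, J. Reine Angew. Math. 554 (2003), 201--216.
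\bibitem{CNS85} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations III. Functions of the eigenvalues of the Hessian}, Acta Math. 155 (1985), 261--301.
\bibitem{CNS88} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{Nonlinear second-order elliptic equations V. The Dirichlet problem for Weingarten hypersurfaces}, Comm. Pure Appl. Math. 41 (1988), 47--70.
\bibitem{D26} \emph{The Dirichlet problem for degenerate $k$-curvature equations with nonhomogeneous boundary data}, arXiv:2612.22407.
\bibitem{EH89} K. Ecker and G. Huisken, \emph{Interior curvature estimates for hypersurfaces of prescribed mean curvature}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 6 (1989), 251--260.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.
\bibitem{GW91} S. Gleason and T. Wolff, \emph{Lewy's harmonic gradient maps in higher dimensions}, Comm. Partial Differential Equations 16 (1991), 1925--1968.
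\bibitem{GS04} B. Guan and J. Spruck, \emph{Locally convex hypersurfaces of constant curvature with boundary}, Comm. Pure Appl. Math. 57 (2004), 1311--1331.
\bibitem{HL95} J. Hounie and M. L. Leite, \emph{The maximum principle for hypersurfaces with vanishing curvature functions}, J. Differential Geom. 41 (1995), 247--258.
\bibitem{HL99} J. Hounie and M. L. Leite, \emph{Two-ended hypersurfaces with zero scalar curvature}, Indiana Univ. Math. J. 48 (1999), 867--882.
\bibitem{JW22} H. Jiao and Z. Wang, \emph{The Dirichlet problem for degenerate curvature equations in Euclidean space}, J. Funct. Anal. 283 (2022).
\bibitem{Kr83} N. V. Krylov, \emph{Boundedly inhomogeneous elliptic and parabolic equations in a domain}, Izv. Akad. Nauk SSSR Ser. Mat. 47 (1983), 75--108.
\bibitem{LLR88} R. Langevin, G. Levitt and H. Rosenberg, \emph{H\'erissons et multih\'erissons}, Banach Center Publ. 20 (1988), 245--253.
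\bibitem{Le68} H. Lewy, \emph{On the non-vanishing of the Jacobian of a homeomorphism by harmonic gradients}, Ann. of Math. 88 (1968), 518--529.
\bibitem{LS08} J. H. S. de Lira and M. Soret, \emph{Examples of scalar-flat hypersurfaces in $\R^{n+1}$}, arXiv:0812.2644.
\bibitem{MW91} W. H. Meeks III and B. White, \emph{Minimal surfaces bounded by convex curves in parallel planes}, Comment. Math. Helv. 66 (1991), 263--278.
\bibitem{MW93} W. H. Meeks III and B. White, \emph{The space of minimal annuli bounded by an extremal pair of planar curves}, Comm. Anal. Geom. 1 (1993), 415--437.
\bibitem{MS24} C. Mooney and O. Savin, \emph{Non $C^1$ solutions to the special Lagrangian equation}, Duke Math. J. 173 (2024).
\bibitem{PSU12} A. Petrosyan, H. Shahgholian and N. Uraltseva, \emph{Regularity of free boundaries in obstacle-type problems}, Amer. Math. Soc., 2012.
\bibitem{Re73} R. C. Reilly, \emph{Variational properties of functions of the mean curvatures for hypersurfaces in space forms}, J. Differential Geom. 8 (1973), 465--477.
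\bibitem{Sc83} R. Schoen, \emph{Uniqueness, symmetry, and embeddedness of minimal surfaces}, J. Differential Geom. 18 (1983), 791--809.
\bibitem{Sh56} M. Shiffman, \emph{On surfaces of stationary area bounded by two circles, or convex curves, in parallel planes}, Ann. of Math. 63 (1956), 77--90.
\bibitem{SW89} B. Solomon and B. White, \emph{A strong maximum principle for varifolds that are stationary with respect to even parametric elliptic functionals}, Indiana Univ. Math. J. 38 (1989), 683--691.
\bibitem{Tk26} V. G. Tkachev, \emph{Support functions of sections of $p$-minimal tubes}, arXiv:2611.29625.
\bibitem{Tr90} N. S. Trudinger, \emph{The Dirichlet problem for the prescribed curvature equations}, Arch. Rational Mech. Anal. 111 (1990), 153--179.
\bibitem{TW99} N. S. Trudinger and X.-J. Wang, \emph{Hessian measures II}, Ann. of Math. 150 (1999), 579--604.
\bibitem{X26} L. Xiao, \emph{Solving the Dirichlet problem with prescribed density}, arXiv preprint, August 2026.
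\end{thebibliography}
\end{document}
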